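\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
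\newcommand{\fin}{\hfill$\Box$}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Nullity of a Bubble Tree and Sharp Morse Index Bounds\\ for Conformally Invariant Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract :} {\it Da Lio, Gianocca and Rivi\`ere bounded the Morse index plus nullity of a bubbling sequence of critical points by its sum over the weak limit and the bubbles. We ask whether it suffices to count the Jacobi fields that match at the attaching points, which lowers the bound by up to the dimension of the target for each bubble. We prove this for integrable limits, and for every real analytic target once the limit is replaced by neighbouring bubble trees, provided no neck is exponentially longer than another. That proviso is empty for one bubble and is not needed for homogeneous targets. Counterexamples show that in general none of these restrictions can be dropped. For regular trees we also compute the second derivative on the matching fields. To leading order it is the Hessian of an explicit interaction function, whose signature lowers the upper bound further and raises the classical lower bound on the index.}

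\section{Introduction}
\subsection{Framework and Main Results}

Let $(\Sigma,h)$ be a closed oriented surface, $\cN^n\subset\R^m$ a closed submanifold and $\alpha$ a 2-form on $\cN$. We study critical points $u:\Sigma\to\cN$ of the conformally invariant Lagrangian
\[
\fL(u)=\frac12\int_\Sigma|du|_h^2\,dvol_h+\int_\Sigma u^*\alpha\ ,
\]
and call them {\it solutions}. Define $H$ by $d\alpha(X,Y,Z)=\langle X,H(Y,Z)\rangle$. The standing assumptions are those of \cite{DGR}: $\cN$ is $C^2$ and $H$ is $C^1$. The second derivative of $\fL$ at a solution is a quadratic form $Q_u$ on the space $V_u$ of $W^{1,2}$ sections of $u^{-1}T\cN$. Its kernel $K_u$ consists of the {\it Jacobi fields}. We write $\Ind(u)$ for its index, $\Null(u)=\dim K_u$, and $\Ind^*=\Ind+\Null$.

A {\bf bubble tree} $\cT$ consists of a solution $v^0$ on $S^0=\Sigma$, nonconstant solutions $v^1,\dots,v^q$ on copies $S^j$ of $\C\cup\{\infty\}$, and, for each $j\ge1$, an index $j'<j$ and a point $p_j\in S^{j'}$ (finite if $j'\ge1$) such that
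\be\label{attach}
v^j(\infty)=v^{j'}(p_j)\ .
\ee
Let $\mathcal P$ be the set of the {\it attaching points} $p_j$. We call $p\in\mathcal P$ {\it simple} if only one bubble is attached to it. Every sequence $u_k$ of solutions with bounded Dirichlet energy has a subsequence converging to a bubble tree \cite{Par,LR}, in a sense recalled in subsection II.2. We assume $q\geq 1$ throughout. For large $k$ one then has
\be\label{known}
\sum_{j=0}^q\Ind(v^j)\le\Ind(u_k)\le\Ind^*(u_k)\le\sum_{j=0}^q\Ind^*(v^j)\ .
\ee
The first inequality holds because points have zero capacity, see \cite{HL}. The last one is the main theorem of Da Lio, Gianocca and Rivi\`ere \cite{DGR}. For harmonic maps it is due to Yin \cite{Yin1,Yin2}, and Hirsch and Lamm \cite{HL} found an independent proof. Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} have recently added the contribution of geodesic necks on degenerating domains.

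All these bounds treat the components as independent, although they are tied by (\ref{attach}). Let $\cX$ be the direct sum of the tangent planes of the surfaces $S^j$ at the points of $\mathcal P$. The linearization of (\ref{attach}) is
\[
D_\cT:\bigoplus_{j=0}^qK_{v^j}\oplus\cX\longrightarrow\bigoplus_{j=1}^qT_{v^j(\infty)}\cN\ ,\qquad
D_\cT(\zeta,X)_j=\zeta^j(\infty)-\zeta^{j'}(p_j)-dv^{j'}(X_{p_j})\ .
\]
We define the {\bf index and nullity of the tree} by
\[
\Ind(\cT):=\sum_{j=0}^q\Ind(v^j)\ ,\qquad\Null(\cT):=\sum_{j=0}^q\Null(v^j)-\rank D_\cT\ .
\]
The rank can be as large as $nq$. This is the count familiar from nodal holomorphic curves \cite{MS}, and it suggests that the right form of (\ref{known}) is
\be\label{star}
\Ind(u_k)+\Null(u_k)\le\Ind(\cT)+\Null(\cT)\qquad\mbox{for large }k\ .
\ee

Let $\ell_k$ and $L_k$ be the smallest and the largest conformal length of a neck of $u_k$. We call the sequence {\bf balanced} if
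\[
\log L_k=o(\ell_k)\ .
\]
This is automatic for one bubble. A solution $v$ is {\it integrable} if the solutions near $v$ form a manifold of dimension $\Null(v)$. Two trees are {\it close} if they have the same combinatorial type and their components and attaching points are close. Our first main result is the following.

\begin{Th}\label{th1}
Let $u_k$ be a balanced sequence of solutions converging to a bubble tree $\cT$.
\begin{itemize}
\item[i)] If $\cN$ and $\alpha$ are real analytic,\footnote{By \cite{Nash} this covers every closed real analytic Riemannian manifold.} there are bubble trees $\cT_k\to\cT$ such that, for large $k$,
\be\label{near}
\Ind(u_k)+\Null(u_k)\le\Ind(\cT_k)+\Null(\cT_k)\le\Ind(\cT_k)+\Null(\cT)\ .
\ee
In particular (\ref{star}) holds unless some $v^j$ is a smooth limit of solutions of larger index.
\item[ii)] If $\cN$ and $\alpha$ are smooth and all $v^j$ are integrable, then (\ref{star}) holds.\fin
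\end{itemize}
\end{Th}

Part i) allows branch points, ghost bubbles and non-integrable Jacobi fields. Since $\Ind^*$ is upper semicontinuous under smooth convergence, it lowers the bound (\ref{known}) by at least $\rank D_{\cT_k}$.

Our second result concerns the sign of the $\Null(\cT)$ eigenvalues left open by (\ref{star}). Call $\cT$ {\it regular} if its attaching points are simple, its components are integrable, and the trees close to it form a manifold $\cM$ with tangent space $\ker D_\cT$. For integrable components the last condition holds whenever $D_\cT$ is onto. Let $\delta_k^j$ be the scale of the $j$-th bubble divided by that of the component $j'$. After passing to a subsequence, let $\mu_j=\lim_k\delta_k^j/\max_i\delta_k^i$. The {\bf interaction function} on $\cM$ is
\[
F:=\sum_{j=1}^q\mu_jF_j\ ,\qquad F_j:=-\,\Re\big(\p_zv^{j'}(p_j)\cdot\p_{z'}v^j(\infty)\big)\ .
\]
Here $z$ is the coordinate on $S^{j'}$ in which scales are measured, $z'$ is the inverse of the coordinate on $S^j$, and the product is complex bilinear.

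\begin{Th}\label{th2}
Let $\cN$ and $\alpha$ be smooth, and let $u_k$ be a balanced sequence of solutions converging to a regular tree $\cT$. Then $\cT$ is a critical point of $F$. If the Hessian of $F$ at $\cT$ has $n_-$ negative and $n_+$ positive eigenvalues, then for large $k$
\be\label{two}
\Ind(\cT)+n_-\le\Ind(u_k)\ ,\qquad\Ind(u_k)+\Null(u_k)\le\Ind(\cT)+\Null(\cT)-n_+\ .
\ee
\fin
\end{Th}

The part of $\rank D_\cT$ that comes from symmetries can be subtracted without any additional hypothesis. Let $\mathfrak g$ be a vector space, possibly zero, of $C^1$ vector fields on $\cN$ whose flows are $C^2$ isometries preserving $d\alpha$. Put $\mathfrak g_j=\{Z(v^j(\infty))\,;\,Z\in\mathfrak g\}$ and
\[
E_j:=\mathfrak g_j+\mathrm{Im}\,dv^j(\infty)+\mathrm{Im}\,dv^{j'}(p_j)\ \mbox{ if $p_j$ is simple},\qquad E_j:=\mathfrak g_j\ \mbox{ otherwise}.
\]

\begin{Th}\label{th3}
Let $\cN$ be $C^2$ and $H$ be $C^1$. For every sequence of solutions converging to a bubble tree and for large $k$,
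\[
\Ind^*(u_k)\le\sum_{j=0}^q\Ind^*(v^j)-\sum_{j=1}^q\dim E_j\ .
\]
In particular (\ref{star}) holds if $\mathfrak g$ spans every tangent space of $\cN$. It also holds if the attaching points are simple and all Jacobi fields of the $v^j$ come from conformal automorphisms of $S^j$.\fin
\end{Th}

The last theorem shows that the bounds are attained, that (\ref{star}) is false in general, and that each restriction in theorem~\ref{th1} is needed. All the examples are harmonic maps from the 2-sphere.

\begin{Th}\label{th4}\mbox{}
\begin{itemize}
\item[i)] Equality holds in (\ref{star}) for every bubbling sequence of holomorphic spheres in $\C P^l$. Both inequalities (\ref{two}) are equalities for a sequence in the round $n$-sphere with $n_+=n_-=n-2$.
\item[ii)] For each $n\ge4$ there are a real analytic $\cN^n$ and a sequence with one bubble such that $\Ind^*(u_k)\ge\Ind^*(\cT)+n-3$.
\item[iii)] There are a real analytic target and a sequence with integrable limit components and $\log L_k=O(\ell_k)$ such that $\Ind^*(u_k)>\Ind^*(\cT')$ for all trees $\cT'$ close to $\cT$.
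\item[iv)] The conclusion of iii) also occurs for a smooth target and a sequence with one bubble.\fin
\end{itemize}
\end{Th}

These results do not determine $\Ind(u_k)$ in every case. In particular, theorem~\ref{th2} leaves the kernel of the Hessian of $F$ undecided.

\subsection{Description of the proofs}

The works quoted above show that the necks create no negative direction. Here we measure how much positivity they create. A field whose values at the two ends of a neck of length $L$ differ by $a$ has Dirichlet energy at least of order $|a|^2/L$ there. On the other hand, we show that $u_k$ differs from true solutions on the surfaces $S^j$ by only $O(e^{-c\ell_k})$. Since $u_k$ may approach $\cT$ very slowly, these solutions have to depend on $k$. In the analytic case they come from the reduction of Simon \cite{Sim} and the \L ojasiewicz inequality. A Noetherian argument selects them so that every eigenvalue and singular value that matters is either zero or much larger than the error.

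For theorem~\ref{th2} we superpose the components and expand $\fL$ on the resulting family, in the spirit of Bahri's critical points at infinity \cite{Bah}. Energy expansions of this kind for two harmonic spheres are due to Rupflin \cite{Rup}, and constraints on the tangent planes at an attaching point go back to \cite{Yin1}. The proof of theorem~\ref{th1} supplies the spectral gap needed to read the index from the expansion.

\medskip
\noindent{\bf Plan of the paper :} Section II fixes the notation and section III contains the estimates in the necks. Theorems~\ref{th1} to \ref{th4} are proved in sections IV to VII. Two auxiliary lemmas are left to the appendices.

\section{Preliminaries and Notations}

Constants $c,C>0$ may depend on the sequence but not on $k$, which is always large. We write $P_o$ for the orthogonal projection onto $T_o\cN$, $\mathbb I$ for the second fundamental form, and $\pi_\cN$ for the nearest point projection.

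\subsection{The second derivative}
In conformal coordinates the Euler-Lagrange equation is
\[
\tau(u):=-\Delta u+\mathbb I_u(\nabla u,\nabla u)+H_u(\p_1u,\p_2u)=0\ ,\qquad\Delta=\p_1^2+\p_2^2\ .
\]
Solutions belong to $W^{2,4}\subset C^1$ and are smooth for smooth data \cite{Riv,LR}. Their Hopf differential $\p u\cdot\p u$ is holomorphic. The form $Q_u(w)$ is the integral of
\[
|\nabla w|^2-\big\langle\mathbb I_u(\nabla u,\nabla u),\mathbb I_u(w,w)\big\rangle+\big\langle w,H_u(\p_1w,\p_2u)+H_u(\p_1u,\p_2w)+(\nabla_wH)(\p_1u,\p_2u)\big\rangle\ ,
\]
where $H$ is extended by zero on normal vectors. It is conformally invariant, and its lower order terms are bounded by $C(|\nabla u|^2|w|^2+|\nabla u||w||\nabla w|)$. Let $B_u$ be the integral of the polarized density. For compactly supported $\psi$, $B_u(\xi,\psi)$ is the linearized equation for $\xi$ tested with $\psi$ (see \cite[section II]{DGR}). We call $\xi$ a Jacobi field on an open set if $B_u(\xi,\psi)=0$ for all $\psi$ supported there.

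\begin{Lm}\label{jacobi}
If $X$ is a holomorphic vector field on an open set and $Z\in\mathfrak g$, then $du(X)$ and $Z\circ u$ are Jacobi fields on that set.\fin
\end{Lm}
\pf{Proof of lemma~\ref{jacobi}.} Composing $u$ with either flow gives solutions $u_s$. Locally $u_s\to u$ in $C^1$, and $(u_s-u)/s$ tends to the field in question in $W^{1,4}$. For compactly supported $\psi\in V_u$,
\[
\int\nabla u_s\cdot\nabla\psi+\big\langle\mathbb I_{u_s}(\nabla u_s,\nabla u_s),(P_u-P_{u_s})\psi\big\rangle+\big\langle H_{u_s}(\p_1u_s,\p_2u_s),\psi\big\rangle=0\ .
\]
Differentiate at $s=0$. No derivative of $\mathbb I$ is needed.\fin

\subsection{Necks and blocks}
We recall the standard description of bubble tree convergence; see \cite{Par,LR} and \cite[section 2]{Yin2}. There is a finite tree with root $0$. Its vertices are the {\it real} vertices $0,\dots,q$ and possibly some {\it ghosts}, each with at least two children. A vertex $\nu\ne0$ carries a sphere $S^\nu$ with coordinate $y^\nu=(x-x_k^\nu)/r_k^\nu$, where $x$ is a fixed conformal coordinate of $\Sigma$ near $\lim x_k^\nu$. Put $y^0=x$ and $r_k^0=1$. If $\bar\nu$ is the parent of $\nu$, then
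\[
L_k^\nu:=\log(r_k^{\bar\nu}/r_k^\nu)\to\infty\ ,
\]
and $y^{\bar\nu}(x_k^\nu)$ has a finite limit. Different children give different points of $S^{\bar\nu}$. These points and the points $\infty\in S^\nu$ are the {\it nodes}. Near them we use the coordinates $z=y^{\bar\nu}-y^{\bar\nu}(x_k^\nu)$ and $z=1/y^\nu$ respectively. We set $\ell_k=\min L_k^\nu$ and $L_k=\max L_k^\nu$. The index $j'$ is the nearest real ancestor of $j$. We denote by $\bp_k$ the family of the centres $\{z=0\}$ at the attaching points, and by $\bp_\infty$ its limit.

For each real vertex choose $M_j:=\Ind^*(v^j)$ smooth maps $f_a^j:S^j\to\R^m$, vanishing near the nodes, such that
\be\label{Lambda}
Q_{v^j}(w)+|\La^jw|^2\ge c\,\|w\|_{W^{1,2}}^2\quad\mbox{on }V_{v^j}\ ,\qquad\La^jw:=\Big(\int_{S^j}f_a^j\cdot w\Big)_{a}\in\R^{M_j}\ .
\ee
To obtain them, take large multiples of the eigenfunctions with nonpositive eigenvalue and perturb them slightly in $L^2$. The map $\La^j$ is injective on the span of these eigenfunctions, hence onto. Put $M=\sum M_j$. Through the coordinates $y^j$, the map $\La=(\La^j)$, with values in $\R^M$, also acts on fields over $\Sigma$.

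Fix $\eta$ so small that the discs $\{|z|<8\eta\}$ on each $S^\nu$ are disjoint and miss the supports of the $f_a^j$. The {\it block} of $\nu$ is $S^\nu\setminus\bigcup\{|z|<\eta\}$, regarded as a subset of $\Sigma$. The complement of the blocks consists of the {\it necks}, one for each edge. They are conformal to cylinders of radius one and length $L_k^\nu+2\log\eta$. Let $g_k$ be a metric conformal to $h$ which is cylindrical on the necks and converges smoothly near each block. Let $d_k$ be the $g_k$-distance to the union of the real blocks. Comparing with the distance to the block of the root gives
\be\label{metric}
h\le Ce^{-2d_k}g_k\ .
\ee
{\it Convergence to $\cT$} means the following. The energy and $|du_k|_{g_k}$ are bounded. We have $u_k\to v^j$ in $C^1_{loc}$ on $S^j$ minus its nodes. Finally, $|du_k|_{g_k}\to0$ along every sequence of points with $d_k\to\infty$. We abbreviate $Q_k=Q_{u_k}$ and $B_k=B_{u_k}$.

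\subsection{Moving the attaching points}
For $p\in\mathcal P\cap S^j$ let $\chi_p$ be a cut-off function equal to $1$ within coordinate distance $4\eta$ of $p$ and to $0$ beyond $5\eta$. On $\Sigma$ it equals $1$ on a disc containing all necks and blocks that descend from $p$. For $X\in\cX$ regard $X_p$ as a constant vector field in the coordinate $y^j$, and set
\[
\xi_p=du_k(\chi_pX_p)\ ,\qquad\hat Q_k(\psi,X):=Q_k\Big(\psi-\sum_p\xi_p\Big)\quad\mbox{on }V_{u_k}\times\cX\ .
\]
Clearly
\be\label{hatind}
\Ind(\hat Q_k)=\Ind(u_k)\ ,\qquad\Null(\hat Q_k)=\Null(u_k)+\dim\cX\ .
\ee
The field $\xi_p$ is very large on the bubbles, but $\hat Q_k$ does not see this. Let $\theta_p$ equal $1$ near the support of $d\chi_p$ and be supported in $\{3\eta<|z|<6\eta\}$. By lemma~\ref{jacobi}, $B_k(\xi_p,\phi)=B_k(\xi_p,\theta_p\phi)$ for all $\phi\in V_{u_k}$. For $p\ne\tilde p$ one of $\theta_p\xi_{\tilde p}$ and $\theta_{\tilde p}\xi_p$ vanishes, so $B_k(\xi_p,\xi_{\tilde p})=0$. Hence
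\be\label{hat}
\hat Q_k(\psi,X)=Q_k(\psi)+\sum_pB_k\big(\xi_p,\theta_p(\xi_p-2\psi)\big)\ ,
\ee
and the last sum is an integral over the real blocks. The same definition and formula apply to a solution on $S^j$, using only the points of $\mathcal P\cap S^j$. We write $\hat B$ for the associated bilinear forms. For small $X$, let $\Psi_X^j$ be the diffeomorphism of $S^j$ given by $y\mapsto y+\chi_p(y)X_p$ near each such point and by the identity elsewhere.

\section{Estimates in the necks}
\subsection{The pointwise estimate of the gradient}
For harmonic maps the next lemma is due to Yin \cite{Yin2}, with exponent $1$. We include a proof for general $\fL$.

\begin{Lm}\label{decay}
One has $|du_k|_{g_k}\le Ce^{-3d_k/4}$ on $\Sigma$.\fin
\end{Lm}
\pf{Proof of lemma~\ref{decay}.} Suppose that the maximum of $e^{3d_k/4}|du_k|_{g_k}$, attained at $a_k$, tends to infinity along a subsequence. Then $d_k(a_k)\to\infty$, so $\la_k:=|du_k|_{g_k}(a_k)\to0$. A subsequence of $(\Sigma,g_k,a_k)$ converges to a punctured sphere with cylindrical ends. The maps $U_k=(u_k-u_k(a_k))/\la_k$ satisfy
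\[
|dU_k|\le e^{\frac34\dist(\cdot,a_k)}\ ,\qquad|\Delta U_k|\le C\la_k|dU_k|^2\ .
\]
They subconverge in $C^1_{loc}$ to a nonconstant harmonic function $U$ with values in $\R^m$. At a puncture $|\p_zU|\le C|z|^{-7/4}$, so the holomorphic form $\p U$ has at most simple poles. Its residues are real vectors, since $U$ is single valued.

The Hopf differentials of $u_k$ are holomorphic and bounded in $L^1$, hence bounded with respect to $h$. By (\ref{metric}) their $g_k$-norm is $O(e^{-2d_k})$, which is $o(\la_k^2)$ at bounded distance from $a_k$. Thus $\p U\cdot\p U=0$. Each residue $a\in\R^m$ therefore satisfies $a\cdot a=0$ and vanishes. So $\p U$ is holomorphic on the sphere, hence zero. This is a contradiction.\fin

\subsection{Fields with jumps}
A {\it system of cuts} is a bounded number of circles $\gamma=\{|z|=\mathrm{const}\}$ in the necks whose distances from each other and from the blocks tend to infinity. Let $d_\gamma=\min_\gamma d_k$. A {\it broken field} $\phi$ is a section of $u_k^{-1}T\cN$ which is $W^{1,2}$ on each component of the complement of the cuts. The forms $Q_k$ and $B_k$, and the form $\hat Q_k$ given by (\ref{hat}), extend to broken fields by integration over these components. Let $[\phi]_\gamma\in\R^m$ be the difference of the mean values of the two traces on $\gamma$, and put
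\[
\|\phi\|^2:=\int_{\Sigma\setminus\mathrm{cuts}}|d\phi|^2+\int_{\mathrm{real\ blocks}}|\phi|^2\,dvol_{g_k}\ ,\qquad J(\phi):=\sum_\gamma e^{-d_\gamma}\,|[\phi]_\gamma|^2\ .
\]
Divide $\Sigma$ into {\it cells}, namely the blocks and cylinders of length between $1$ and $2$, so that every cut is a boundary between cells. By the Poincar\'e and trace inequalities, the mean values of $\phi$ on two adjacent cells differ by the jump, if there is one, plus at most $C\|d\phi\|_{L^2}$ over the two cells. We sum along a path of length at most $R$, $R\ge1$, and apply the Cauchy-Schwarz inequality. This gives
\begin{align}
\Big|\sum_\gamma[\phi]_\gamma\Big|&\le C\sqrt R\,\|\phi\|&&\mbox{if the path joins two real blocks,}\label{path1}\\
\|\phi\|_{L^2(\mathcal C,g_k)}&\le C\sqrt R\,\|\phi\|+C\sum_\gamma|[\phi]_\gamma|&&\mbox{if it joins a real block to the cell }\mathcal C.\label{path2}
\end{align}
The sums run over the cuts crossed, with the jumps oriented by the path.

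\begin{Lm}\label{coercive}
For any system of cuts, all broken fields satisfy
\[
Q_k(\phi)+|\La\phi|^2+J(\phi)\ge c\,\|\phi\|^2\ .
\]
\fin
\end{Lm}
\pf{Proof of lemma~\ref{coercive}.} Each set $\{i\le d_k\le i+1\}$ meets a bounded number of cells. A shortest path from such a cell to the real blocks crosses only cuts with $d_\gamma\le i+C$. Hence lemma~\ref{decay} and (\ref{path2}) give
\be\label{tail}
\int_{\{d_k\ge R\}}|du_k|^2|\phi|^2\le Ce^{-R/2}\big(\|\phi\|^2+J(\phi)\big)\ .
\ee
If the lemma fails, then along a subsequence there are $\phi_k$ with $\|\phi_k\|^2+J(\phi_k)=1$ and $Q_k(\phi_k)+|\La\phi_k|^2+J(\phi_k)\le o(1)$. We may assume that $\phi_k$ converges weakly in $W^{1,2}_{loc}$ on $S^j$ minus its nodes. The limit $\phi^j$ has finite Dirichlet energy, so $\phi^j\in V_{v^j}$. By (\ref{tail}) and Rellich's theorem, the lower order terms of $Q_k(\phi_k)$ converge to those of $\sum_jQ_{v^j}(\phi^j)$. Lower semicontinuity gives $\sum_j(Q_{v^j}(\phi^j)+|\La^j\phi^j|^2)\le0$, so all $\phi^j$ vanish by (\ref{Lambda}). The lower order terms and the $L^2$ norms on the real blocks then tend to zero. Consequently so does $\int|d\phi_k|^2+J(\phi_k)$, which contradicts the normalization.\fin

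\section{Proof of theorem~\ref{th1}}
In sections IV and V the data are smooth and the sequence is balanced. A sequence of numbers is {\it negligible} if it is $O(e^{-c\ell_k})$ for some $c>0$. We write $O^*(b)$ for a quantity bounded by a negligible multiple of $b$. Multiplication by a power of $L_k$ preserves negligibility.

\subsection{Comparison with a finite dimensional family}
Lemma~\ref{reduction} provides maps $U^j(s):S^j\to\cN$, defined for small $s\in\R^M$ and depending only on the $j$-th group of variables. For $\bt=(s,\bp)$ near $\bt_\infty=(0,\bp_\infty)$, where $\bp$ lists the positions of the attaching points, set
\[
\fl(s)=\sum_{j=0}^q\fL(U^j(s))\ ,\qquad\cI(\bt)=\big(U^j(s)(\infty)-U^{j'}(s)(p_j)\big)_{j=1,\dots,q}\ .
\]
These functions are smooth, and analytic for analytic data. The trees close to $\cT$ correspond to the zeros of $(\nabla\fl,\cI)$. We write tangent vectors as $\by=(\sigma,X)\in\R^M\times\cX$, and denote the differential of $(\nabla\fl,\cI)$ by
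\[
\cA\,\by=(A\sigma,d\cI\,\by)\ ,\qquad A=\nabla^2\fl\ .
\]
By lemma~\ref{reduction}, at a zero corresponding to a tree $\cT'$,
\be\label{dict}
\Ind(A)=\Ind(\cT')\ ,\qquad\dim\ker\cA=\dim\ker D_{\cT'}=\Null(\cT')+\dim\cX\ .
\ee
In particular $\Null(\cT')\le\Null(\cT)$. This is the second inequality in (\ref{near}).

Put $\ep_k=e^{-\ell_k/2}$, and let $S^j(r)$ be $S^j$ minus the discs $\{|z|<r\}$ at its nodes.

\begin{Lm}\label{shadow}
There are $\bt_k=(s_k,\bp_k)\to\bt_\infty$ such that $\nabla\fl(s_k)$, $\cI(\bt_k)$ and $\sup_{S^j(2\ep_k)}|u_k-U^j(s_k)|$ are negligible.\fin
\end{Lm}
\pf{Proof of lemma~\ref{shadow}.} Near a node of $S^j$, lemma~\ref{decay} and interior estimates give $|\nabla^iu_k|\le C_i|z|^{3/4-i}$ for $|z|\ge\ep_k$ and $i\ge1$. Let $o_k$ be the value of $u_k$ at $z=\ep_k$. On $\{|z|\le2\ep_k\}$ replace $u_k$ by $\pi_\cN\big(o_k+\beta(|z|/\ep_k)(u_k-o_k)\big)$, where $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. Doing this at each node gives maps $\hat u_k^j:S^j\to\cN$ with the same derivative bounds. Since $|z|^{-5/4}\in L^{4/3}$,
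\[
\hat u_k^j\to v^j\ \mbox{ in }W^{2,4/3}\ ,\qquad\|\tau(\hat u_k^j)\|_{L^{4/3}}\le C\ep_k^{-5/4+3/2}=C\ep_k^{1/4}\ .
\]
By (\ref{approx}) there is $s_k\to0$ such that $\nabla\fl(s_k)$ and $\sup|\hat u_k^j-U^j(s_k)|$ are negligible. By lemma~\ref{decay}, $u_k$ has negligible oscillation on each component of $\Sigma\setminus\bigcup_jS^j(2\ep_k)$. So the values $o_k$ belonging to $\infty\in S^j$ and to $p_j$ differ by a negligible amount, and $\cI(\bt_k)$ is negligible.\fin

\subsection{The main estimate}
\begin{Prop}\label{main}
Let $\tilde\bt_k=(\tilde s_k,\tilde\bp_k)$ be such that $\tilde\bt_k-\bt_k$ is negligible and $\nabla\fl(\tilde s_k)=0$. Put $A_k=A(\tilde s_k)$ and $D_k=d\cI(\tilde\bt_k)$. There are a system of cuts and linear maps assigning to each $(\psi,X)\in V_{u_k}\times\cX$ a vector $\by=(\sigma,X)$ and a broken field $\phi$, such that $\|\psi-\phi\|\le C|\by|$ and
\be\label{mainineq}
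\hat Q_k(\psi,X)\ge\langle A_k\sigma,\sigma\rangle+\frac c{L_k}\,|D_k\by|^2+c\,\|\phi\|^2-O^*(|\by|^2)\ .
\ee
\fin
\end{Prop}
\pf{Proof of proposition~\ref{main}.} The maps $\tilde v^j=U^j(\tilde s_k)$ are solutions. On $S^j(2\ep_k)$ the difference $u_k-\tilde v^j$ is negligible in $C^0$ and bounded in $C^3(g_k)$, hence negligible in $C^2(g_k)$. Fix $\kappa\in(0,1/4)$ so small that on $\Omega^j:=S^j(e^{-\kappa\ell_k})$ it is also negligible in $C^2$ for a fixed metric of $S^j$. The cuts are the boundary circles of the sets $\Omega^j$.

For $\by=(\sigma,X)$ let
\[
\zeta^j=\p_\sigma U^j(\tilde s_k)\ ,\qquad\tilde\psi^j=\zeta^j+\sum_{p\in\mathcal P\cap S^j}d\tilde v^j(\chi_pX_p)\ .
\]
Define the broken field $\psi_\by$ to be $P_{u_k}\tilde\psi^j$ on $\Omega^j$ and zero elsewhere. Then $\|\psi_\by\|\le C|\by|$, $J(\psi_\by)=O^*(|\by|^2)$ and $\La\psi_\by=\sigma+O^*(|\by|)$.

\pf{Claim :} for every broken field $\phi$ and every $X'\in\cX$,
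\be\label{transfer}
\hat B_k\big((\psi_\by,X),(\phi,X')\big)=\langle A_k\sigma,\La\phi\rangle+O^*\big(|\by|\,(\|\phi\|+|X'|)\big)\ .
\ee
Extend $\phi|_{\Omega^j}$ harmonically to the missing discs of $S^j$. The energy in each disc is controlled by the energy in the adjacent dyadic annulus, so the extension has $W^{1,2}(S^j)$ norm at most $C\|\phi\|$. Let $\phi^j$ be its image under $P_{\tilde v^j}$. Since $\La$ vanishes on fields supported in the discs $\{|z|<8\eta\}$, identity (\ref{lagr}) gives
\[
\sum_j\hat B_{\tilde v^j}\big((\tilde\psi^j,X),(\phi^j,X')\big)=\sum_jB_{\tilde v^j}\Big(\zeta^j,\phi^j-\sum_pd\tilde v^j(\chi_pX_p')\Big)=\big\langle A_k\sigma,(\La^j\phi^j)_j\big\rangle\ .
\]
Write the left side in the form (\ref{hat}). The missing discs contribute at most $Ce^{-\kappa\ell_k}|\by|\,\|\phi\|$, because $\|\tilde\psi^j\|_{C^1}\le C|\by|$. On $\Omega^j$ we may replace $\tilde v^j$ by $u_k$, in the coefficients and in the projections, with a negligible error. This proves the claim.

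\medskip
Given $(\psi,X)$, there is a unique $\sigma$ with $\La\psi_\by=\La\psi$. Put $\phi=\psi-\psi_\by$. Then $\La\phi=0$, and the jumps of $\phi$ are opposite to those of $\psi_\by$. The claim and lemma~\ref{coercive} yield
\begin{align*}
\hat Q_k(\psi,X)&=\hat B_k\big((\psi_\by,X),(\psi_\by+2\phi,X)\big)+Q_k(\phi)\\
&\ge\langle A_k\sigma,\sigma\rangle+c\,\|\phi\|^2-O^*(|\by|^2)\ .
\end{align*}
The path from the block of $j'$ to the block of $j$ has length at most $CL_k$ and crosses two cuts. The jumps of $\psi_\by$ along it add up to
\[
\tilde\psi^j(\infty)-\tilde\psi^{j'}(\tilde p_{j,k})+O^*(|\by|)=(D_k\by)_j+O^*(|\by|)\ .
\]
By (\ref{path1}), $|D_k\by|^2\le CL_k\|\phi\|^2+O^*(|\by|^2)$, and (\ref{mainineq}) follows.\fin

\subsection{End of the proof of theorem~\ref{th1}}
\pf{The analytic case.} It suffices to find the trees $\cT_k$ along some subsequence of any given subsequence. Indeed, every neighbourhood of $\cT$ then contains a suitable tree for all large $k$. Apply lemma~\ref{germs} to $\bt_k$. By lemma~\ref{shadow}, the resulting points $\tilde\bt_k$ are zeros of $(\nabla\fl,\cI)$, so they define trees $\cT_k\to\cT$.

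Let $\cA_k=\cA(\tilde\bt_k)$. The coefficients of the characteristic polynomial of $\cA^T\cA$ are analytic in $\bt$. Along $\tilde\bt_k$ each of them therefore either vanishes or has modulus $e^{o(\ell_k)}$. The last nonzero coefficient is, up to sign, the product of the nonzero eigenvalues, and all eigenvalues are bounded. Hence
\be\label{gap}
|\cA_k\by|\ge e^{-o(\ell_k)}|\by|\qquad\mbox{for }\by\perp\ker\cA_k\ .
\ee
Let $N_k$ be the sum of the eigenspaces of $A_k$ with nonnegative eigenvalue. Let $Y_k$ be the orthogonal complement of $\ker\cA_k$ in $N_k\times\cX$. On $N_k$ we have $\langle A_k\sigma,\sigma\rangle\ge c|A_k\sigma|^2$. For $\by\in Y_k$, (\ref{mainineq}) therefore gives
\be\label{positive}
\hat Q_k(\psi,X)\ge c\,\|\phi\|^2+\frac c{L_k}\,|\cA_k\by|^2-O^*(|\by|^2)\ .
\ee
Since $L_k=e^{o(\ell_k)}$, (\ref{gap}) shows that $\hat Q_k$ is positive definite on $\{(\psi,X)\,;\,\by\in Y_k\}$. By (\ref{dict}) this space has codimension at most $\Ind(\cT_k)+\Null(\cT_k)+\dim\cX$. With (\ref{hatind}) this proves (\ref{near}).

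\pf{The integrable case.} Now $\{\nabla\fl=0\}$ is a manifold with tangent space $\ker A(0)$ at $0$, so the distance from $s$ to it is at most $C|\nabla\fl(s)|$. Hence there are $\tilde\bt_k$ as in proposition~\ref{main}. Along this manifold the nullity of $A$ cannot drop. Therefore $A_k$ has the same index and nullity as $A(0)$, and $\ker A_k\to\ker A(0)$. Choose subspaces $Y_k\subset\ker A_k\times\cX$ converging to a complement of $\ker\cA(\bt_\infty)$ in $\ker A(0)\times\cX$. Then $\dim Y_k=\rank D_\cT$, and $|D_k\by|\ge c|\by|$ on $Y_k$. By (\ref{mainineq}),
\be\label{quant}
\hat Q_k(\psi,X)\ge\frac c{L_k}\big(\|\psi\|^2+|X|^2\big)
\ee
on the space $\{\by\in Y_k\}$. Its codimension is at most $M+\dim\cX-\rank D_\cT=\Ind^*(\cT)+\dim\cX$. This proves (\ref{star}).\fin

\section{Proof of theorem~\ref{th2}}
There are now no ghosts, and $\delta_k^j=e^{-L_k^j}$. Put $\delta_k=e^{-\ell_k}$. We identify $\cM$ with the zero set of $(\nabla\fl,\cI)$. Its tangent space at $\bt_\infty$ is $\ker\cA(\bt_\infty)$, so the distance to $\cM$ is at most $C(|\nabla\fl|+|\cI|)$. We may therefore choose $\tilde\bt_k\in\cM$ with $\tilde\bt_k-\bt_k$ negligible.

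\subsection{The Lagrangian of a glued tree}
For small $X\in\cX$ let $\Psi_X$ be the diffeomorphism of $\Sigma$ obtained by composing the maps $y\mapsto y+\chi_p(y)X_p$, applying first those farthest from the root. Put $\fL_k(u,X)=\fL(u\circ\Psi_X^{-1})$. This is the Lagrangian of $u$ for the conformal structure $\Psi_X^*h$. That structure is the original one outside the supports of the $d\chi_p$, and on the block of $j$ it is the pull-back by $\Psi_X^j$. The pair $(u_k,0)$ is a critical point of $\fL_k$ with Hessian $\hat Q_k$.

For $\bt=(s,\bp)\in\cM$ put $X(\bt)=\bp-\bp_k$ and $a^j=U^j(s)\circ\Psi^j_{X(\bt)}$. Let $z$ and $z'$ be the coordinates at the two ends of the $j$-th neck, so that $zz'=\delta_k^j$. Let $o$ be the common value of $a^{j'}$ at $z=0$ and of $a^j$ at $z'=0$, and put $b=a^{j'}-o$ and $b'=a^j-o$. Fix a cut-off function $\chi$ with $\chi=1$ on $\{|z|\le\eta\}$ and $\chi=0$ on $\{|z|\ge2\eta\}$. Define
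\[
G_k(\bt)=\pi_\cN\big(o+\chi(z')\,b+\chi(z)\,b'\big)\qquad\mbox{on }\{|z|\le2\eta,\ |z'|\le2\eta\}\ ,
\]
and $G_k(\bt)=a^j$ on the rest of the block of $j$. We take $\eta$ small enough that $b$ and $b'$ are much smaller than the width of a tubular neighbourhood of $\cN$. All derivatives of $G_k$, in $\bt$ and on $(\Sigma,g_k)$, are bounded.

\begin{Lm}\label{expansion}
At $(G_k(\bt),X(\bt))$, the derivative of $\fL_k$ in $X$ vanishes and its $L^2(g_k)$-gradient in $u$ is pointwise $O(\delta_k)$. Moreover, uniformly for $\bt\in\cM$ near $\bt_\infty$,
\[
\fL_k\big(G_k(\bt),X(\bt)\big)=\fl(0)+8\pi\sum_j\delta_k^jF_j(\bt)+O(\delta_k^{3/2})\ .
\]
\fin
\end{Lm}
\pf{Proof of lemma~\ref{expansion}.} The derivative in $X$ is an integral over the supports of the $d\chi_p$, where $G_k=a^j$. It vanishes because the $U^j(s)$ are solutions.

Fix a neck and write $\delta=\delta_k^j$. With respect to $g_k$, the maps $b$ and $b'$ and all their derivatives are $O(|z|)$ and $O(|z'|)$ respectively. Where both cut-off functions equal $1$, $\tau(G_k)$ is a smooth function of the 2-jets of $b$ and $b'$. It vanishes if either jet, or both, is replaced by zero. It is therefore $O(|z||z'|)=O(\delta)$. Elsewhere $G_k$ differs from a solution by $O(\delta)$ in $C^2$.

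The function $\fl$ is constant on $\cM$. So it remains to compare the Lagrangian of $G_k$ on $\{|z|,|z'|\le2\eta\}$ with that of $a^{j'}$ and $a^j$ on the two discs of radius $2\eta$. By Stokes' theorem we may subtract a constant 2-form of $\R^m$ from $\alpha$, and so assume $\alpha(o)=0$. Write
\[
b=2\Re(b_1z)+O(|z|^2)\ ,\qquad b'=2\Re(b_1'z')+O(|z'|^2)\ .
\]
The disc $\{|z|\le\sqrt\delta\}$ contributes $2\pi\delta|b_1|^2+O(\delta^{3/2})$ to the Lagrangian of $a^{j'}$.

On $\{\sqrt\delta\le|z|\le2\eta\}$ join $a^{j'}$ to $G_k$ by $G^\la=\pi_\cN(a^{j'}+\la\chi b')$, $0\le\la\le1$. The derivative of the Lagrangian at $\la=0$ is a boundary term on $|z|=\sqrt\delta$, equal to
\[
-\int_0^{2\pi}r\p_rb\cdot b'\,d\theta+O(\delta^{3/2})=-4\pi\delta\,\Re(b_1\cdot b_1')+O(\delta^{3/2})\ .
\]
In this region $|z'|\le|z|$. Hence $G^\la-o=O(|z|)$, $\p_\la G^\la=\chi b'+O(\delta)$ and $\p_\la^2G^\la=O(|z'|^2)$, with the same bounds for first derivatives in $g_k$. The second derivative in $\la$ of the Lagrangian density is thus $|d(\chi b')|^2+O(\delta|z'|)$. Its integral is $4\pi\delta|b_1'|^2+O(\delta^{3/2})$. By Taylor's formula this half of the neck changes the Lagrangian by
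\[
2\pi\delta\big(|b_1'|^2-|b_1|^2\big)-4\pi\delta\,\Re(b_1\cdot b_1')+O(\delta^{3/2})\ .
\]
The other half gives the same with $b_1$ and $b_1'$ exchanged. The sum is $8\pi\delta F_j+O(\delta^{3/2})$.\fin

\subsection{The small eigenvalues}
Let $\cH^i$ be the product of $\cX$ with the space of $W^{i,2}(g_k)$ sections of $u_k^{-1}T\cN$. On a small ball of $\cH^2$ put $f(\psi,X)=\fL_k(\pi_\cN(u_k+\psi),X)$. Its $\cH^0$-gradient $\nabla f$ takes values in $\cH^0$. The metrics $g_k$ have bounded geometry and area $O(L_k)$, so the derivatives of $\nabla f$ of any fixed order are bounded by a power $L_k^C$. The operator $\cL=d\nabla f(0)$ is self-adjoint with discrete spectrum and quadratic form $\hat Q_k$. It satisfies $\|\cdot\|_{\cH^2}\le C(\|\cL\cdot\|_{\cH^0}+\|\cdot\|_{\cH^0})$.

Let $\mathcal B$ be the ball of radius $L_k^{-C_1}$ about $\tilde\bt_k$ in a chart of $\cM$, with $C_1$ large. For $\bt\in\mathcal B$ let $\Xi(\bt)\in\cH^2$ represent $(G_k(\bt),X(\bt))$. With exponents independent of $C_1$,
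\be\label{Xi}
\|d^i\Xi\|_{\cH^2}\le L_k^{C}\ ,\quad\|\nabla f(\Xi)\|_{\cH^0}\le L_k^C\delta_k\ ,\quad\|\Xi(\tilde\bt_k)\|_{\cH^2}=O^*(1)\ ,\quad\|d\Xi(\tilde\bt_k)\by\|_{\cH^0}\ge c|\by|\ .
\ee
The first two bounds come from the previous subsection. The third holds because $G_k(\tilde\bt_k)-u_k$ is negligible in $C^0$, by lemmas~\ref{decay} and \ref{shadow}, and bounded in $C^3(g_k)$. For the fourth, the second component of $d\Xi\,\by$ is $X$, and $\La$ maps the first one to $\sigma+o(|\by|)$.

\pf{Step 1 : the spectral gap.} Interpolation on $\mathcal B$ between the $C^0$ and $C^2$ norms shows that the derivative of $\nabla f\circ\Xi$ is negligible. Hence $\cL\,d\Xi(\tilde\bt_k)$ is negligible, and $\cL$ has at least $\dim\cM$ negligible eigenvalues.

There are also at least $\Ind(\cT)$ eigenvalues below $-c$. Indeed, points have zero capacity, so maximal negative subspaces for the $v^j$ can be chosen with supports away from the nodes and then projected by $P_{u_k}$.

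Finally, (\ref{quant}) and (\ref{path2}) give $\hat Q_k\ge cL_k^{-3}\|\cdot\|_{\cH^0}^2$ on a space of codimension at most $\Ind(\cT)+\dim\cM$. All the remaining eigenvalues are therefore at least $cL_k^{-3}$.

Let $Z$ be the sum of the eigenspaces of the negligible eigenvalues, and let $\Pi$ be the orthogonal projection onto $Z^\perp$. Then $\dim Z=\dim\cM$, the inverse of $\cL$ on $Z^\perp$ has norm at most $CL_k^3$ from $\cH^0$ to $\cH^2$, and $\Pi\,d\Xi(\tilde\bt_k)$ is negligible.

\pf{Step 2 : the reduced functional.} For $C_1$ large, the contraction principle gives for each $\bt\in\mathcal B$ a solution $w(\bt)\in Z^\perp\cap\cH^2$ of
\[
\Pi\,\nabla f\big(\Xi(\bt)+w(\bt)\big)=0\ ,\qquad\|w(\bt)\|_{\cH^2}\le L_k^C\delta_k\ ,
\]
which is unique in a ball of radius $L_k^{-C}$. Differentiating the equation bounds each derivative of $w$ by a power of $L_k$. Put $\Theta=\Xi+w$.

By (\ref{Xi}), step 1 and the inverse function theorem, $(1-\Pi)\Xi$ vanishes at a point $\bt_k'$ at negligible distance from $\tilde\bt_k$, and its differential there is an isomorphism onto $Z$. Since $\nabla f(0)=0$, uniqueness gives $\Theta(\bt_k')=0$. Differentiating the equation at $\bt_k'$ gives $\Pi\cL\,d\Theta=0$, so $d\Theta(\bt_k')$ is an isomorphism onto $Z$. Thus $\bt_k'$ is a critical point of $f\circ\Theta$, and the Hessian there is equivalent to $\hat Q_k|_Z$.

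\pf{Step 3 : its Hessian.} We have $|f\circ\Theta-f\circ\Xi|\le L_k^C\delta_k^2$. By lemma~\ref{expansion}, the function
\[
R_k:=f\circ\Theta-\fl(0)-8\pi\sum_j\delta_k^jF_j
\]
is $O(\delta_k^{3/2})$ on $\mathcal B$, while its $C^8$ norm is at most $L_k^C$. Interpolation gives $\|R_k\|_{C^2(\mathcal B)}\le L_k^C\delta_k^{9/8}=o(\delta_k)$. Since $\bt_k'\to\bt_\infty$, it follows that
\[
dF(\bt_\infty)=0\ ,\qquad\frac1{8\pi\delta_k}\,d^2(f\circ\Theta)(\bt_k')\longrightarrow d^2F(\bt_\infty)\ .
\]
So $\hat Q_k|_Z$ has at least $n_-$ negative and $n_+$ positive eigenvalues. As $\dim Z=\Null(\cT)+\dim\cX$, step 1 and (\ref{hatind}) give (\ref{two}).\fin

\section{Proof of theorem~\ref{th3}}
Here we use exact Jacobi fields of $u_k$, so that the error made in a neck depends only on the length of that neck. It suffices to argue along a subsequence on which the order of the lengths $L_k^\nu$ is fixed.

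\pf{Choice of the necks.} Go through the edges by increasing length. Contract an edge unless both its endpoints have already been identified with real vertices; in that case mark it. Each marked edge lies on a path between two real vertices whose other edges are unmarked and not longer. Every ghost is eventually identified with exactly one real vertex. Hence, among the edges joining an attaching point to its $r$ bubbles, exactly $r$ are marked. We label them by those bubbles, and write $l_j$ for the length of the marked edge with label $j$.

\pf{Choice of the fields.} For a cut $\gamma$ let $\Delta_\gamma$ be the disc it bounds on the side away from the root. Cut each marked neck in the middle, and associate with this cut the fields $Z\circ u_k$, $Z\in\mathfrak g$. If $p_j$ is simple, also cut at $|z|=e^{-l_j/8}$ at each of the two ends. With such a cut associate the fields $du_k(X)$, where $X$ is constant in the coordinate $z$ of that end. At the end on the bubble, $\p_z=-y^2\p_y$ is holomorphic on $\Delta_\gamma$. By lemma~\ref{jacobi}, all these are Jacobi fields on $\Delta_\gamma$.

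\pf{Claim :} on the cell of $\Delta_\gamma$ adjacent to $\gamma$, each of these fields converges uniformly to a constant, and its differential is $O(e^{-cl_j})$ in $L^2$. The constant is $Z(v^j(\infty))$ in the first case and $dv(X)$ at the node in the second, where $v$ is the component at that end.

For $Z\circ u_k$ this follows from lemma~\ref{decay}. In the second case $\omega=\p_zu_k$ satisfies $|\omega|\le C|z|^{-1/4}$ and $|\p_{\bar z}\omega|\le C|z|^{-1/2}$ on $\{e^{-l_j/2}\le|z|\le\eta\}$. The Cauchy-Pompeiu formula gives $\omega=\omega_1+\omega_2$, where $\omega_2$ is the integral over the inner circle. For $|z|\ge2e^{-l_j/2}$ we have
\[
|\omega_2|+|z||\nabla\omega_2|\le Ce^{-3l_j/8}|z|^{-1}\ .
\]
By the Calder\'on-Zygmund inequality, $\omega_1$ is bounded in $W^{1,3}(\{|z|<\eta/2\})$. Hence $\omega_1\to\p_zv$ uniformly, and $\|\nabla\omega_1\|_{L^2(|z|<r)}\le Cr^{1/3}$. The claim follows.

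\pf{Conclusion.} The constants obtained in the $j$-th marked neck span $E_j$. So for $a=(a_j)\in\bigoplus E_j$ we can choose one field $\xi_\gamma$ for each cut of that neck, linearly in $a_j$, whose constants add up to $a_j$. Extend $\xi_\gamma$ by zero outside $\Delta_\gamma$, and put $\xi(a)=\sum_\gamma\xi_\gamma$.

Let $w\in V_{u_k}$ satisfy $\La w=\La\xi(a)$, and put $\phi=w-\xi(a)$. The path chosen through the $j$-th marked edge has length at most $Cl_j$ and meets only the cuts of that neck. By (\ref{path1}), (\ref{path2}) and the claim,
\be\label{aj}
|a_j|+\|\phi\|_{W^{1,2}(\mathcal C)}\le C\sqrt{l_j}\,\|\phi\|
\ee
for each cell $\mathcal C$ of that neck. In particular $J(\phi)=o(\|\phi\|^2)$.

Subtract the fields $\xi_\gamma$ from $w$ one at a time, larger discs first. Let $w_\gamma$ be the result just after $\xi_\gamma$ has been subtracted. This step lowers $Q_k$ by $B_k(\xi_\gamma,2w_\gamma+\xi_\gamma)$. The second argument has no jump inside $\Delta_\gamma$, and $\xi_\gamma$ is a Jacobi field there. We may therefore multiply the second argument by a cut-off function that equals $1$ near $\gamma$ and is supported in the adjacent cell. In that cell $w_\gamma=\phi$. By the claim, lemma~\ref{decay} and (\ref{aj}), the change is $O(l_je^{-cl_j}\|\phi\|^2)$. Lemma~\ref{coercive} now gives
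\[
Q_k(w)=Q_k(\phi)+o(\|\phi\|^2)\ge c\,\|\phi\|^2\ .
\]
By (\ref{aj}), $Q_k(w)>0$ unless $w=0$ and $a=0$. Taking $w=0$ shows that $a\mapsto\La\xi(a)$ is injective. The preimage under $\La$ of its range has codimension at most $M-\sum\dim E_j$ in $V_{u_k}$, and $Q_k$ is positive definite on it. This proves the inequality. In the two particular cases the range of $D_\cT$ lies in $\bigoplus E_j$, and (\ref{star}) follows.\fin

\section{Proof of theorem~\ref{th4}}
Let $\alpha=0$ and $\Sigma=\C P^1$. For a holomorphic map $u$ into a K\"ahler manifold $\mathcal K$, $Q_u(w)$ is a positive multiple of $\int|\bar\p w|^2$. Hence $\Ind(u)=0$ and $\Null(u)=2h^0(u^*T\mathcal K)$.

\subsection{The cases of equality}
A holomorphic sphere of degree $d$ in $\C P^l$ has nullity $2(l+1)d+2l$. The degrees of the components add up to that of $u_k$, and Killing fields show that $\rank D_\cT=2lq$. So (\ref{star}) is an equality.

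Now let $u_k(z)=z+\delta_k/z$, with $\delta_k\to0$, take values in an equatorial 2-sphere of the round $n$-sphere. The two components are conformal parametrizations of that equator. Each has index $n-2$ and nullity $6+3(n-2)$, and is integrable by rotations and M\"obius maps. The map $D_\cT$ is onto, so $\cT$ is regular, with $\Ind(\cT)=2(n-2)$ and $\Null(\cT)=10+5(n-2)$.

In the notation of lemma~\ref{expansion}, conformality gives $b_1\cdot b_1=b_1'\cdot b_1'=0$ on $\cM$. Thus $F=\frac12\Re\big((b_1-b_1')\cdot(b_1-b_1')\big)$. At $\cT$ we have $b_1=b_1'$. The variation of $b_1-b_1'$ there is a multiple of $b_1$ plus a vector of the complexified normal space $\C^{n-2}$ of the equator. Every such normal vector is obtained by rotating the bubble about $o$. Hence $n_+=n_-=n-2$, and (\ref{two}) reads
\[
3(n-2)\le\Ind(u_k)\ ,\qquad\Ind^*(u_k)\le10+6(n-2)\ .
\]
Rational maps of degree two and rotations give $\Null(u_k)\ge10+3(n-2)$, so both are equalities. The values agree with those known from \cite{MR}. This proves i).

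\subsection{The counterexamples}
Let $\cN=\mathcal K\times(\R/2\pi\mathbb Z)^r$ with the metric $W(x,y)\,g_{\mathcal K}+|dy|^2$. Let $u$ be holomorphic. Suppose that, for some $y$, $W(\cdot,y)$ is constant and $\p_yW(\cdot,y)=0$ near the image of $u$. Then $(u,y)$ is harmonic. Its Hessian is the direct sum of $WQ_u$ and of the form
\be\label{warp}
\int|d\psi|^2+\tfrac12|du|^2\,\p_y^2W(u,y)(\psi,\psi)\ ,\qquad\psi:\Sigma\to\R^r\ .
\ee
We also use the following observation. Fix $\la>0$, and let $u$ run through a sequence whose limit has two nonconstant components. Then the form $\int|d\psi|^2-\la|du|^2\psi^2$ eventually has index at least $2$. To see this, test it with logarithmic cut-offs of the constants on the two components.

\pf{Proof of ii).} Take $\mathcal K=\C P^1$, $l=n-3$, $r=l+1$ and
\[
W=1-\frac1{2l}\sin^2y_0\,\sum_{i=1}^l\sin^2y_i\ ,\qquad u_k=\big(z+\delta_k/z,\ (1/k,0,\dots,0)\big)\ .
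\]
If $\delta_k$ is small enough, each of $y_1,\dots,y_l$ gives two negative directions in (\ref{warp}), while $y_0$ gives a null direction. So $\Ind^*(u_k)\ge10+1+2l$. Both limit components lie in $\{y=0\}$ and have index $0$ and nullity $7+l$. The map $D_\cT$ is onto. Hence $\Ind^*(\cT)=2(7+l)-(l+3)=11+l$.

\pf{Proof of iii).} Let $\mathcal K$ be the blow-up of $\C P^1\times\C P^1$ at $(\infty,0)$ and $(0,\infty)$, with a real analytic K\"ahler metric. The strict transforms $C_1$, $C_2$ of $\{x_2=0\}$, $\{x_1=0\}$ and the exceptional curves $C_1'$, $C_2'$ form a chain $C_1',C_1,C_2,C_2'$ of transversally meeting spheres of self-intersection $-1$. Each has nullity $6$ in $\mathcal K$. Let $V\le1/2$ be the squared norm, for a real analytic Hermitian metric, of the section defining the union of these four curves. Take $r=1$ and
\[
W=1-V(x)\sin^2y\ ,\qquad u_k=\Big(\Big(z,\ a_k+\frac{\delta_k}{z-a_k}\Big),\ 0\Big)\ ,\qquad a_k=\frac1k\ ,\quad\delta_k=e^{-k^3}\ .
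\]
The weak limit is $C_1$. The bubble $C_1'$ forms at $z=\infty$ at scale $a_k$, and $C_2$ and $C_2'$ form at $z=a_k$ at scales $\delta_k$ and $a_k\delta_k$. Thus $\ell_k=\log k$ and $\log L_k=3\ell_k$.

By (\ref{warp}) each component has index $0$ and nullity $7$. It is integrable: $V$ and $dV$ vanish on it, so it stays harmonic for every constant value of $y$. The tangent planes at the nodes and the constants in the $y$ direction show that $D_\cT$ is onto. Hence $\Ind^*(\cT')\le28-15=13$ for all trees $\cT'$ close to $\cT$.

The maps $u_k$ avoid the exceptional curves, so $u_k^*T\mathcal K=\mathcal O(2)^2$, which contributes $12$ to the nullity. On each of the annuli $\{1\le|z-a_k|\le2\}$ and $\{\delta_k\le|z-a_k|\le2\delta_k\}$ we have $\int V(u_k)|du_k|^2\ge ck^{-2}$. There are two functions with disjoint supports and Dirichlet energy $O(k^{-3})$, each equal to $1$ on one of these annuli. So (\ref{warp}) has index at least $2$, and $\Ind^*(u_k)\ge14$.

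\pf{Proof of iv).} Keep the same $\mathcal K$ and take $r=2$. The spheres $w_a(z)=(z,a)$ have nullity $8$ in $\mathcal K$. They are disjoint from $C_1\cup C_1'$ and converge to it, with one bubble, as $a\to0$. Choose $a_k\to0$ so fast that the observation above applies to $w_{a_k}$ with $\la=\frac14\sin^4(1/k)$.

Let $\beta_k:\mathcal K\to[0,1]$ equal $1$ near the image of $w_{a_k}$ and $0$ near $C_1\cup C_1'$. Let $\vartheta_k$ be cut-off functions on the circle, equal to $1$ near $1/k$ and supported in disjoint intervals. Choose a smooth function $\varphi$ on the circle that vanishes to infinite order at $0$, with $|\varphi|<1/4$ and $\varphi'>0$ on $0<|y_1|<1$. We take $\varphi'$ so small in $C^k$ on the $k$-th interval that the $k$-th term of the series below has $C^k$ norm at most $2^{-k}$. Put
\[
W=W_0(y)+\sum_k\beta_k(x)\,\vartheta_k(y_1)\big(\varphi(1/k)-\varphi(y_1)\big)\ ,\qquad W_0=1+\varphi(y_1)-\tfrac14\sin^4y_1\sin^2y_2\ .
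\]
Then $u_k=(w_{a_k},(1/k,0))$ is harmonic, and (\ref{warp}) gives $\Ind^*(u_k)\ge8+1+2=11$.

It remains to find the solutions near a limit component $(v,0)$. This component has index $0$. Its kernel is tangent to the family of maps $U=(v\circ\mu,y)$, with $\mu$ a M\"obius map and $y$ constant. The first variation at $U$ in a direction $w=(w_{\mathcal K},\psi)$ is $\frac12\int|d(v\circ\mu)|^2\,\nabla W_0(y)\cdot\psi$. Every nearby map can be written as $\exp_Uw$, with $w$ small and orthogonal to the family for the weight $|d(v\circ\mu)|^2$. If $w\ne0$, the energy of $\exp_U(tw)$ has derivative zero at $t=0$ and is strictly convex on $[0,1]$. So $\exp_Uw$ is not harmonic.

The nearby solutions are therefore the maps $U$ with $\nabla W_0(y)=0$, that is, with $y_1=0$. They have index $0$ and nullity $8$. As before $D_{\cT'}$ is onto, so $\Ind^*(\cT')=16-6=10$ for all trees $\cT'$ close to $\cT$.\fin

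\appendix
\section*{Appendices}
\section{The finite dimensional reduction}
This is a variant of the reduction in \cite{Sim}, with the obstruction supported away from the nodes. We fix a component $v=v^j$ and omit the index $j$.

\begin{Lm}\label{reduction}
Let $\cN$ and $\alpha$ be smooth. There is a smooth family of smooth maps $U(s):S\to\cN$, for $s$ near $0$ in $\R^{\Ind^*(v)}$, with $U(0)=v$ and the following properties, where $\fl(s)=\fL(U(s))$.
\begin{itemize}
\item[i)] If $\hat u$ is close to $v$ in $W^{2,4/3}$ and $s=\La(\hat u-v)$, then
\be\label{approx}
\|\hat u-U(s)\|_{C^0}+|\nabla\fl(s)|\le C\|\tau(\hat u)\|_{L^{4/3}}\ .
\ee
The solutions close to $v$ are the maps $U(s)$ with $\nabla\fl(s)=0$.
\item[ii)] At such a point, $\zeta_\sigma=\p_\sigma U(s)$ satisfies $\La\zeta_\sigma=\sigma$ and
\be\label{lagr}
B_{U(s)}(\zeta_\sigma,\psi)=\big\langle\nabla^2\fl(s)\sigma,\La\psi\big\rangle\qquad\mbox{for all }\psi\in V_{U(s)}\ .
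\ee
The index of $U(s)$ is that of $\nabla^2\fl(s)$, and $K_{U(s)}=\{\zeta_\sigma\,;\,\nabla^2\fl(s)\sigma=0\}$.
\item[iii)] For real analytic data, $\fl$ and $U(s)(\infty)$ are analytic in $s$, and $U(s)(x)$ is analytic in $(s,x)$ for $x$ near an attaching point.\fin
\end{itemize}
\end{Lm}
\pf{Proof of lemma~\ref{reduction}.} Since $W^{2,4/3}\subset W^{1,4}\subset C^0$, the map
\[
(U,\la)\longmapsto\Big(P_v\big(\tau(U)-P_U\textstyle\sum_a\la_af_a\big),\ \La(U-v)\Big)
\]
is smooth near $(v,0)$, from $W^{2,4/3}(S,\cN)\times\R^{\Ind^*(v)}$ to $L^{4/3}(v^{-1}T\cN)\times\R^{\Ind^*(v)}$. Its differential is Fredholm of index zero. If $(\psi,\la)$ is in the kernel, then $\La\psi=0$ and $Q_v(\psi)=\la\cdot\La\psi=0$, so $\psi=0$ by (\ref{Lambda}). Then $\la=0$ because $\La$ is onto. The map is thus a local diffeomorphism, and the same holds in H\"older spaces of any order.

Let $(U(s),\la(s))$ be the preimage of $(0,s)$, so that
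\be\label{system}
\tau(U(s))=P_{U(s)}\sum_a\la_a(s)f_a\ ,\qquad\La(U(s)-v)=s\ .
\ee
Testing the first equation with $\p_\sigma U$ gives $\nabla\fl=\la$. Part i) follows because the local inverse is Lipschitz.

Differentiating (\ref{system}) at a point where $\la=0$ gives (\ref{lagr}). The decomposition $V_{U(s)}=\{\zeta_\sigma\}\oplus\ker\La$ is then orthogonal for $B_{U(s)}$. The form is positive definite on the second summand, by (\ref{Lambda}) and continuity. This proves ii).

For analytic data the map above is analytic. To handle the variable $x$ we use the classical device of turning translations into parameters. The map $U(s)\circ\Psi_X^j$ solves (\ref{system}) for the metric pulled back by $\Psi_X^j$, because $\Psi_X^j$ is the identity on the supports of the $f_a$. That metric depends analytically on $X$, if we use a background metric that is flat in the coordinate discs around the nodes. By the analytic implicit function theorem, $U(s)\circ\Psi_X^j$ is analytic in $(s,X)$. Its value at $p$ is $U(s)(p+X_p)$, which proves iii).\fin

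\section{A lemma on analytic germs}
\begin{Lm}\label{germs}
Let $\bt_k\to\bt_\infty$ in a Euclidean space and let $\ell_k\to\infty$. Along a subsequence there are points $\tilde\bt_k$, with $\tilde\bt_k-\bt_k$ negligible, such that every real analytic germ $f$ at $\bt_\infty$ has the following property. If $f(\bt_k)$ is negligible, then $f(\tilde\bt_k)=0$ for large $k$. Otherwise $\log|f(\tilde\bt_k)|=o(\ell_k)$.\fin
\end{Lm}
\pf{Proof of lemma~\ref{germs}.} For each subsequence, the germs $f$ such that $f(\bt_k)$ is negligible along it form an ideal. The ring of germs is Noetherian, so we can choose a subsequence whose ideal $\mathfrak a$ is maximal among these ideals. If $f\notin\mathfrak a$, then $f(\bt_k)$ is not negligible along any further subsequence. This means that $\log|f(\bt_k)|=o(\ell_k)$.

Let $f_1,\dots,f_r$ generate $\mathfrak a$. Their common zero set $\mathcal Z$ contains $\bt_\infty$. The \L ojasiewicz inequality (see \cite{BM}) states that $\dist(\bt,\mathcal Z)^N\le C\sum_i|f_i(\bt)|$ near $\bt_\infty$, for some $N$. So a nearest point $\tilde\bt_k\in\mathcal Z$ is at negligible distance from $\bt_k$. Every element of $\mathfrak a$ vanishes at $\tilde\bt_k$ for large $k$. For any other germ the estimate passes from $\bt_k$ to $\tilde\bt_k$, since $f(\tilde\bt_k)-f(\bt_k)$ is negligible.\fin

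\begin{thebibliography}{99}
\bibitem{Bah} A. Bahri, {\it Critical points at infinity in some variational problems}, Pitman Research Notes in Mathematics 182, Longman, 1989.
\bibitem{BM} E. Bierstone and P. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem{DGR} F. Da Lio, M. Gianocca and T. Rivi\`ere, {\it Morse index stability for critical points to conformally invariant Lagrangians}, J. Eur. Math. Soc., doi:10.4171/JEMS/1718; arXiv:2212.03124.
\bibitem{DRS} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, {\it Improved Morse index stability for sequences of harmonic maps from degenerating Riemann surfaces}, arXiv:2604.17495.
\bibitem{HL} J. Hirsch and T. Lamm, {\it Index estimates for sequences of harmonic maps}, arXiv:2212.13808.
\bibitem{LR} P. Laurain and T. Rivi\`ere, {\it Angular energy quantization for linear elliptic systems with antisymmetric potentials and applications}, Anal. PDE 7 (2014).
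\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, AMS Colloquium Publications 52, 2004.
\bibitem{MR} S. Montiel and A. Ros, {\it Schr\"odinger operators associated to a holomorphic map}, in Lecture Notes in Mathematics 1481, Springer, 1991.
\bibitem{Nash} J. Nash, {\it Analyticity of the solutions of implicit function problems with analytic data}, Ann. of Math. 84 (1966).
\bibitem{Par} T. Parker, {\it Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996).
\bibitem{Riv} T. Rivi\`ere, {\it Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007).
\bibitem{Rup} M. Rupflin, {\it Low energy levels of harmonic maps into analytic manifolds}, arXiv:2303.00389.
\bibitem{Sim} L. Simon, {\it Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
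\bibitem{Yin1} H. Yin, {\it Higher order neck analysis of harmonic maps and its applications}, arXiv:1904.07354.
\bibitem{Yin2} H. Yin, {\it Generalized neck analysis of harmonic maps from surfaces}, arXiv:2006.11961.
\end{thebibliography}

\end{document}
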